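\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\vd{\boldsymbol{d}}
\newcommand\vp{\boldsymbol{p}}
\newcommand\vq{\boldsymbol{q}}
\newcommand\vx{\boldsymbol{x}}
\newcommand\vy{\boldsymbol{y}}
\newcommand\vF{\boldsymbol{F}}
\newcommand\vzero{\boldsymbol{0}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\diag{\operatorname{diag}}
\newcommand\tr{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
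\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
\LARGE\textbf{Sharp differential Galois obstructions for first integrals of homogeneous Newton equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1em}

{\small\noindent\textbf{Abstract.}
We consider Newton equations $\ddot\vq=-\vF(\vq)$, $\vq\in\C^n$, with a homogeneous polynomial force of degree $k-1\geq2$. We determine the identity component of the differential Galois group of the variational equations at a Darboux point $\vd$, for every Jordan form of $\vF'(\vd)$. This gives an explicit bound for the number of meromorphic first integrals. Whenever $\C\vd$ has an invariant complement, the bound is attained, with polynomial integrals, by a force with the same Jacobi matrix. In particular, we find exactly which matrices $\vF'(\vd)$ occur for systems integrable in the Jacobi sense. All of them are diagonalizable. We also show that for $k\geq4$ a force vanishing only at the origin is never maximally superintegrable. Finally, we prove a conjecture of Przybylska on a family of Newton equations with first integrals of arbitrarily high degree.}

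\section{Introduction}

The subject of this paper is the number of first integrals of the Newton equations
\begin{equation}\label{eq:newton}
\dot\vq=\vp,\qquad \dot\vp=-\vF(\vq),\qquad \vq,\vp\in\C^n,\quad n\geq2 .
\end{equation}
The components of $\vF$ are homogeneous polynomials of degree $k-1$, where $k\geq3$, and $\vF$ need not be a gradient. The flow preserves the standard volume. Hence $2n-2$ functionally independent first integrals suffice for integration by quadratures, and a system which has them is called \emph{integrable in the Jacobi sense}. A system with $2n-1$ such integrals is \emph{maximally superintegrable}.

A \emph{Darboux point} is a non-zero solution of $\vF(\vd)=\vd$. It gives the particular solution $\vq=\varphi(t)\vd$, whose phase curve is
\begin{equation}\label{eq:curve}
\cC:\qquad \dot\varphi^2=\frac2k\,(1-\varphi^k).
\end{equation}
Unless stated otherwise, first integrals are only required to be meromorphic in a connected neighborhood of $\cC$. The variational equations along $\cC$ are
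\begin{equation}\label{eq:var}
\ddot\vx=-\varphi^{k-2}A\vx,\qquad A:=\vF'(\vd).
\end{equation}
Euler's identity gives $A\vd=(k-1)\vd$. The $n-1$ eigenvalues of $A$ on $\C^n/\C\vd$ are called \emph{non-trivial}. With an eigenvalue $\lambda$ we associate a number $\tau=\tau(\lambda)$, defined up to sign by
\begin{equation}\label{eq:tau}
\lambda=\frac k2\,\tau^2-\frac{(k-2)^2}{8k}.
\end{equation}
In terms of $\tau$, the table of Morales and Ramis \cite{MR} reads as follows, with $p\in\Z$:
\begin{equation}\label{eq:tab}
\renewcommand\arraystretch{1.4}
\begin{array}{ccl}
\text{item}&k&\pm\tau\\ \hline
1&\text{any}&p-\frac12+\frac1k,\quad\text{i.e.,}\quad \lambda=p+\frac k2p(p-1)\\
2&\text{any}&p+\frac12\\
3&3&p+\frac13,\quad p+\frac14,\quad p+\frac15,\quad p+\frac25\\
4&4&p+\frac13\\
5&5&p+\frac13,\quad p+\frac25\\ \hline
\end{array}
\end{equation}

The differential Galois approach to \eqref{eq:newton} is due to Przybylska \cite{P}. Assuming that $A$ is diagonalizable, she showed that Jacobi integrability forces the identity component $G^\circ$ of the Galois group of \eqref{eq:var} to be Abelian. Consequently all eigenvalues lie in table \eqref{eq:tab}. Theorem~1.3 of \cite{P} also asserts that at most two eigenvalues belong to item~1. This last assertion is not correct, see Remark~\ref{rem:counter}. It rests on identifying the Galois group with the direct product of the groups of the scalar equations, and the true group can be much smaller.

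Later work concerned general vector fields. Ayoul and Zung \cite{AZ} extended the Morales--Ramis theorem to non-Hamiltonian systems with commuting symmetries. For Jacobi integrable systems, Casale \cite{C} proved that the derived Lie algebra of $G^\circ$ is Abelian. Huang, Shi and Yang \cite{HSY} proved that the identity component for the normal variational equations is Abelian.

For equations \eqref{eq:var}, Jordan blocks were studied by Duval and Maciejewski \cite{DM}. They showed that commutativity of $G^\circ$ excludes all blocks of size greater than two, and blocks of size two in item~1. They also showed that it does not exclude blocks of size two in items 2--5. For potentials with diagonalizable Hessian, Maciejewski, Przybylska and Yoshida gave necessary conditions for maximal superintegrability \cite{MPY08} and for one more commuting integral \cite{MPY12}. The latter conditions involve pairs of eigenvalues whose numbers $\tau$ differ by an integer, a relation which we use too.

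We compute the whole group $G^\circ$ and the dimension of its orbits. To state the result for Jacobi integrability, note that an eigenvalue from item~1 determines $p$ uniquely. We give it the \emph{sign} $+$ if $p\geq1$, and the sign $-$ if $p\leq0$. Thus $1$ and $k+2$ have sign $+$, while $0$ and $k-1$ have sign $-$.

\begin{theorem}\label{thm:jacobi}
If system \eqref{eq:newton} is integrable in the Jacobi sense and $\vd$ is a Darboux point, then $A=\vF'(\vd)$ has the following properties:
\begin{enumerate}
\item $A$ is diagonalizable;
\item all its eigenvalues belong to table \eqref{eq:tab};
\item all its non-trivial eigenvalues from item~1 have the same sign.
\end{enumerate}
Moreover, $G^\circ\simeq(\C^2,+)$ if an eigenvalue of sign $+$ occurs, and $G^\circ\simeq(\C,+)$ otherwise.

Conversely, let a matrix $A$ and a vector $\vd\neq\vzero$ satisfy $A\vd=(k-1)\vd$ and conditions 1--3. Then there is a homogeneous polynomial force of degree $k-1$ with $\vF(\vd)=\vd$ and $\vF'(\vd)=A$, for which \eqref{eq:newton} has $2n-2$ independent polynomial first integrals.
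\end{theorem}

So diagonalizability, a hypothesis in \cite{P}, becomes a conclusion, and the blocks left open by \cite{DM} are excluded. By the converse part, no stronger necessary condition can be stated in terms of $(A,\vd)$ at a single Darboux point.

Theorem~\ref{thm:jacobi} is a special case of a result on an arbitrary number of first integrals. Put
\begin{equation}\label{eq:alpha}
\alpha(\lambda):=\frac{\cos\pi\tau(\lambda)}{\sin(\pi/k)} .
\end{equation}
This is an entire function of $\lambda$. We call $\chi=\alpha(\lambda)^2$ the \emph{class} of $\lambda$. Two eigenvalues have the same class iff the sum or the difference of their numbers $\tau$ is an integer. Each series in table \eqref{eq:tab} is exactly one class. Item~1 is $\chi=1$, and item~2 is $\chi=0$.

For a class $\chi$ occurring in the spectrum of $A$, consider the matrix $\alpha(A)$ on the sum of the generalized eigenspaces of $A$ of this class. Let $m_1\geq m_2\geq\cdots$ be the sizes of its Jordan blocks, with $m_2=0$ if there is only one block. The derivative $\alpha'(\lambda)$ is a constant multiple of $\sin(\pi\tau)/\tau$. Thus the $m_j$ are just the sizes of the blocks of $A$, except possibly for the class $\tau\in\Z$, which is outside the table.

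Let $r\geq1$ be the largest integer such that $\vd$ lies in the image of $(A-(k-1)E)^{r-1}$, where $E$ is the identity matrix. In a suitable Jordan basis, $\vd$ is the eigenvector of a block of size $r$, see Section~\ref{sec:group}. We assign to this block the \emph{length} $2r-1$. Every other block of $A$ from item~1 gets a length equal to twice its size. Let $\ell_1\geq\ell_2\geq\cdots$ be all these lengths. Put $e_j=1$ if the eigenvalues of the first and the $j$-th block have the same sign, and $e_j=0$ otherwise.

\begin{definition}\label{def:defect}
The \emph{defect} of $(A,\vd)$ is $\delta(A,\vd):=\sum_\chi\delta_\chi$, where the sum runs over the classes occurring in the spectrum of $A$, and
\[
\delta_\chi:=\begin{cases}
\ell_1-1+\max_{j\geq2}\lfloor(\ell_j-e_j)/2\rfloor&\text{for item 1},\\
m_1-1+\lfloor m_1/2\rfloor&\text{for item 2},\\
2(m_1-1)+\max(m_2-1,0)&\text{for a class from items 3--5},\\
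2m_1+m_2&\text{for a class outside the table}.
\end{cases}
\]
The maximum over an empty set is zero.
\end{definition}

\begin{theorem}\label{thm:bound}
If $\vd$ is a Darboux point, then system \eqref{eq:newton} has at most
\[
2n-1-\delta(\vF'(\vd),\vd)
\]
functionally independent first integrals meromorphic near $\cC$.
\end{theorem}

This theorem also applies to homogeneous potentials, and it does not require the integrals to commute. The next one shows that the bound is attained for all pairs $(A,\vd)$ with $r=1$. These are the pairs for which, in suitable coordinates, $\vd=(0,\dots,0,1)$ and $A=B\oplus(k-1)$.

\begin{theorem}\label{thm:sharp}
Let $B$ be any complex $(n-1)\times(n-1)$ matrix, and write $\vy=(q_1,\dots,q_{n-1})$. The Newton equations
\begin{equation}\label{eq:model}
\ddot\vy=-q_n^{k-2}B\vy,\qquad \ddot q_n=-q_n^{k-1}
\end{equation}
have the Darboux point $\vd=(0,\dots,0,1)$ with $A=B\oplus(k-1)$. They possess $2n-1-\delta(A,\vd)$ functionally independent polynomial first integrals.
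\end{theorem}

For $r\geq2$ the bound still equals the number of independent rational invariants of the normal variational equations, but we do not claim that some force attains it.

Our next result uses all Darboux points together. For forces with the maximal finite number of Darboux points, it was shown in \cite{P} that only finitely many collections of eigenvalues are compatible with Jacobi integrability. We show that for $k\geq4$ none is compatible with maximal superintegrability.

\begin{theorem}\label{thm:global}
Let $k\geq4$, and assume that $\vF$ vanishes only at the origin. Then system \eqref{eq:newton} does not have $2n-1$ functionally independent first integrals meromorphic on $\C^{2n}$.
\end{theorem}

The last result concerns the case $n=2$ of \eqref{eq:model}, that is,
\begin{equation}\label{eq:family}
\ddot q_1=-\lambda q_1q_2^{k-2},\qquad \ddot q_2=-q_2^{k-1}.
\end{equation}
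This system always has the integral $h=\frac k2p_2^2+q_2^k$. On the basis of computed examples, Przybylska conjectured that it is integrable for every $\lambda$ in the table, that it is superintegrable in items 2--5, and that the degrees of the additional integrals are unbounded \cite[Conjecture~1.1 and Section~7.4]{P}. We know of no earlier proof.

\begin{theorem}\label{thm:family}
The maximal number of independent polynomial first integrals of \eqref{eq:family} is two if $\lambda$ belongs to item~1, three if it belongs to items 2--5, and one otherwise. Every polynomial first integral independent of $h$ has degree at least
\[
|\tau(\lambda)|+\frac12-\frac1k
\]
in the momenta. For $\lambda=p+\frac k2p(p-1)$ the least such degree is exactly $\max(p,1-p)$.
\end{theorem}

Only first order variational equations are used here. The conjecture on higher order ones from Appendix~B of \cite{P} is not addressed.

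The paper is organized as follows. Section~\ref{sec:facts} collects the general tools. In Section~\ref{sec:group} we find the Lie algebra of the Galois group. In Section~\ref{sec:nec} we compute its orbits and derive the necessary conditions. Section~\ref{sec:global} contains the proof of Theorem~\ref{thm:global}. First integrals are constructed in Section~\ref{sec:model}, and Section~\ref{sec:two} treats the family \eqref{eq:family}. The monodromy matrices are calculated in Appendix~A.

\section{Facts from the general theory}\label{sec:facts}

Let $W\simeq\C^{2n}$ be the space of germs of solutions of \eqref{eq:var} at a point of $\cC$. It contains the tangential solution $\dot\varphi\vd$. The quotient
\[
N:=W/\C\,\dot\varphi\vd,\qquad \dim N=2n-1,
\]
is the solution space of the normal variational equations. We use the following form of Ziglin's lemma \cite{Z}, see also \cite[Section~3]{HSY}.

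\begin{lemma}\label{lem:ziglin}
If \eqref{eq:newton} has $m$ functionally independent first integrals meromorphic near $\cC$, then the monodromy group acting on $N$ has $m$ algebraically independent rational invariants. Hence so does its Zariski closure.
\end{lemma}

For a Lie algebra $\fh$ acting on a vector space $V$, put
\[
o(\fh,V):=\max_{v\in V}\dim\fh v .
\]
The maximum is attained on a dense Zariski open set. The next two lemmas are standard.

\begin{lemma}\label{lem:inv}
Let $H\subset\mathrm{GL}(V)$ be an algebraic group with Lie algebra $\fh$. The field $\C(V)^H$ has transcendence degree $\dim V-o(\fh,V)$. If $\fh$ is spanned by nilpotent matrices, then the ring $\C[V]^H$ has the same transcendence degree.
\end{lemma}
\begin{proof}
The first statement is Rosenlicht's theorem \cite[Section~2.3]{PV}. If $\fh$ is spanned by nilpotent matrices, then $H^\circ$ has no non-trivial character. The coprime numerator and denominator of a rational invariant are semi-invariants, so they are invariants of $H^\circ$. Finally, $\C[V]^{H^\circ}$ is integral over $\C[V]^H$, because $H/H^\circ$ is finite.
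\end{proof}

Let a group $\Pi$ act by automorphisms on a finite dimensional Lie algebra. A quotient of this algebra by a maximal proper $\Pi$-stable ideal will be called a \emph{minimal quotient}. It may be Abelian. We need this version of Goursat's lemma.

\begin{lemma}\label{lem:goursat}
Let $\Pi$ act on Lie algebras $\fg_1,\dots,\fg_m$, no two of which have $\Pi$-isomorphic minimal quotients. If a $\Pi$-stable subalgebra $\fh\subset\bigoplus\fg_i$ projects onto each summand, then $\fh=\bigoplus\fg_i$.
\end{lemma}
\begin{proof}
By induction, $\fh$ projects onto $\fa=\fg_1\oplus\dots\oplus\fg_{m-1}$. Then $\fh\cap\fa$ and $\fh\cap\fg_m$ are $\Pi$-stable ideals, and $\fh$ defines a $\Pi$-isomorphism
\[
\fa/(\fh\cap\fa)\simeq\fg_m/(\fh\cap\fg_m).
\]
Suppose that these quotients are non-zero. Then $\fa$ and $\fg_m$ have a common minimal quotient. Some $\fg_i$ with $i<m$ has a non-zero image in it. This image is a $\Pi$-stable ideal, hence the whole quotient, which contradicts the assumption.
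\end{proof}

\section{Galois group of the variational equations}\label{sec:group}

\subsection{Normal form of the monodromy}

Yoshida's substitution $z=\varphi^k$, see \cite{Y87}, turns \eqref{eq:var} into
\begin{equation}\label{eq:hyp}
z(1-z)\vx''+\Bigl(\frac{k-1}{k}-\frac{3k-2}{2k}z\Bigr)\vx'+\frac1{2k}A\vx=\vzero .
\end{equation}
All singularities of this system are regular. By Schlesinger's theorem, the Galois group $G$ of \eqref{eq:var} is therefore the Zariski closure of its monodromy group. Over $\C\setminus\{0,1\}$ the map $z\colon\cC\to\C$ is a finite unramified covering. So the monodromy group of \eqref{eq:var} has finite index in that of \eqref{eq:hyp}, and their closures have the same Lie algebra.

Put $\zeta=\exp(2\pi\mathrm{i}/k)$. The following lemma is derived from the Gauss connection formulae in Appendix~A.

\begin{lemma}\label{lem:mon}
There are coordinates $(\xi_1,\xi_2)\in\C^n\oplus\C^n$ on $W$ in which $\dot\varphi\vd$ is a multiple of $(\vd,\vzero)$, and the monodromy of \eqref{eq:hyp} is generated by
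\[
M_0=\begin{bmatrix}E&0\\0&\zeta E\end{bmatrix},\qquad
M_1=\begin{bmatrix}\alpha(A)&\beta_+(A)\\ \beta_-(A)&-\alpha(A)\end{bmatrix}.
\]
Here $\beta_\pm$ are entire functions with $\beta_+\beta_-=1-\alpha^2$. The zeros of $\beta_\pm$ are simple, and they are exactly the numbers $\lambda$ from item~1 with sign $\pm$.
\end{lemma}

We first fix the Jordan basis announced in the Introduction. Let $T=A-(k-1)E$. Choose a vector $u$ with $T^{r-1}u=\vd$, and a linear form $\omega$ with $\omega T^r=0$ and $\omega(\vd)=1$. The common kernel of $\omega,\omega T,\dots,\omega T^{r-1}$ is an invariant complement to the span of $u,Tu,\dots,T^{r-1}u$. We decompose this complement into Jordan blocks in any way.

Let $\cO=\C[s]/(s^{2n})$, and put
\[
D=\begin{bmatrix}1&0\\0&\zeta\end{bmatrix},\qquad
S(\theta)=\begin{bmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{bmatrix}.
\]
For each class $\chi$ fix $\theta_\chi\in\C$ with $\cos^2\theta_\chi=\chi$, taking $\theta_1=0$ and $\theta_0=\pi/2$. For $m\leq2n$ the group $\mathrm{GL}(2,\cO)$ acts on $L_m:=(\cO/s^m\cO)^2$. We have $L_m=L_m^+\oplus L_m^-$, where
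\[
L_m^+=\{(f_1,f_2)\mid f_1\text{ even},\ f_2\text{ odd}\},\qquad
L_m^-=\{(f_1,f_2)\mid f_1\text{ odd},\ f_2\text{ even}\},
\]
and parity refers to $s$. Both subspaces have dimension $m$. They are preserved by every matrix with even diagonal and odd off-diagonal entries, in particular by $D$ and $S(s)$.

Write $W=\bigoplus W_\chi$ and $N=\bigoplus N_\chi$ according to the classes of the eigenvalues. Then $N_\chi=W_\chi$ for $\chi\neq1$.

\begin{lemma}\label{lem:normal}
There are isomorphisms
\[
W_\chi\simeq\bigoplus_jL_{m_j}\quad(\chi\neq1),\qquad
W_1\simeq\bigoplus_jL^{\pm}_{2m_j},\qquad
N_1\simeq\bigoplus_jL^{\pm}_{\ell_j},
\]
where each superscript is the sign of the eigenvalue of the corresponding block. On every summand $M_0$ acts as $D$, and $M_1$ acts as $\epsilon S(\theta_\chi+s)$, with $\epsilon\in\{1,-1\}$ depending on the summand.
\end{lemma}
\begin{proof}
Fix an eigenvalue $\mu$ of class $\chi$, and write $\theta=\theta_\chi$ and $\alpha(\mu)=\epsilon\cos\theta$. Germs of functions holomorphic at $\mu$ act on the generalized eigenspace $U$ of $\mu$ by the substitution $\lambda=A$.

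Let $\chi\neq1$, so that $\sin\theta\neq0$. The equation $\alpha(\lambda)=\epsilon\cos(\theta+s)$ defines a germ $s(\lambda)$ vanishing at $\mu$. Since $s$ is a locally invertible function of $\alpha$, the nilpotent operator $s(A)$ on $U$ has the same block sizes as $\alpha(A)$. Thus $U$ is a direct sum of modules $\cO/s^{m_j}\cO$. The change of coordinates
\[
f_1=\xi_1,\qquad f_2=\frac{\epsilon\beta_+}{\sin(\theta+s)}\,\xi_2
\]
is invertible and preserves $M_0$. As $\beta_+\beta_-=\sin^2(\theta+s)$, it transforms $M_1$ into $\epsilon S(\theta+s)$.

Let $\chi=1$. Since $\alpha'(\mu)\neq0$, the equation $\alpha(\lambda)=\epsilon\cos s$ defines $s^2$ as a local coordinate at $\mu$. We identify the space of a Jordan block of size $m$ with the even part of $\cO/s^{2m}\cO$. Put
\[
(f_1,f_2)=\Bigl(\frac{\epsilon\beta_-s}{\sin s}\,\xi_1,\ s\xi_2\Bigr)
\qquad\text{or}\qquad
(f_1,f_2)=\Bigl(s\xi_1,\ \frac{\epsilon\beta_+s}{\sin s}\,\xi_2\Bigr),
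\]
according as $\mu$ has sign $+$ or $-$. In each case the fraction is an even unit, by Lemma~\ref{lem:mon}. So we obtain an isomorphism onto $L^+_{2m}$ or $L^-_{2m}$, respectively. As $\beta_+\beta_-=\sin^2s$, it transforms $M_1$ into $\epsilon S(s)$.

The eigenvalue $k-1$ has sign $-$, and in its block $\vd$ is a multiple of $s^{2r-2}$. Hence the tangential solution corresponds to a multiple of $(s^{2r-1},0)\in L^-_{2r}$. The quotient by this line is $L^-_{2r-1}$.
\end{proof}

\subsection{The Lie algebra}

Let $\Pi$ be the free group on two generators $\gamma_0$, $\gamma_1$. Define
\[
R_\chi\colon\Pi\to\mathrm{GL}(2,\cO),\qquad R_\chi(\gamma_0)=D,\quad R_\chi(\gamma_1)=S(\theta_\chi+s).
\]
We regard $\mathrm{GL}(2,\cO)$ as an algebraic group over $\C$. Let $G_\chi$ be the Zariski closure of $R_\chi(\Pi)$, and let $\fg_\chi$ be its Lie algebra. We write elements of $\fsl(2,\cO)$ as
\[
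Y=y_0Y_0+y_+Y_++y_-Y_-=\begin{bmatrix}y_0&y_+\\y_-&-y_0\end{bmatrix},
\]
and introduce the nilpotent subalgebra
\[
\fn:=\{Y\in s\,\fsl(2,\cO)\mid y_0\text{ even},\ y_+\text{ and }y_-\text{ odd}\}.
\]

\begin{lemma}\label{lem:lie}
We have $\fg_\chi=\fn$ for items 1 and 2, $\fg_\chi=s\,\fsl(2,\cO)$ for items 3--5, and $\fg_\chi=\fsl(2,\cO)$ for classes outside the table.
\end{lemma}
\begin{proof}
Denote by $\fa$ the algebra named in the statement, and put $\theta=\theta_\chi$.

\emph{Step 1: $\fg_\chi\subset\fa$.} The determinants of the generators are $\zeta$ and $-1$, so $\fg_\chi\subset\fsl(2,\cO)$. Let $H$ be the reduction of $G_\chi$ modulo $s$. For $\chi=0,1$ it consists of monomial matrices whose non-zero entries are $2k$-th roots of unity, so it is finite. For the other classes, $D$ and $\pm S(\theta)$ generate the monodromy group of a scalar equation \eqref{eq:hyp}. By the Schwarz--Kimura classification \cite{K}, this group is finite in items 3--5, and its closure contains $\mathrm{SL}(2,\C)$ outside the table; see \cite[Lemmas~3.1 and~3.2]{P}. This proves the inclusion for $\chi\neq0,1$.

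For $\chi=0,1$ consider the automorphism $g(s)\mapsto Y_0g(-s)Y_0$. It fixes $D$ and sends $S(\theta+s)$ to $S(s-\theta)=\pm S(\theta+s)$. Hence it fixes pointwise a subgroup of finite index in $G_\chi$, and so it fixes $\fg_\chi$ pointwise. Its fixed set in $s\,\fsl(2,\cO)$ is $\fn$.

\emph{Step 2: equality modulo $s^2$.} Let $\widetilde H$ be the reduction of $G_\chi$ modulo $s^2$. The kernel of $\widetilde H\to H$ is $E+sK$, where $K$ is an algebraic subgroup of the additive group $\fsl(2,\C)$. So $K$ is a linear subspace, and it is stable under conjugation by $H$. As $k\geq3$, conjugation by $D$ has three different eigenvalues. Thus $K$ is spanned by a subset of $\{Y_0,Y_+,Y_-\}$.

For $\chi=1$ we have
\[
S(s)DS(s)D^{-1}\equiv E+s\bigl((\zeta^{-1}-1)Y_++(1-\zeta)Y_-\bigr)\pmod{s^2},
\]
so $K$ contains $Y_+$ and $Y_-$, as required.

Let $\chi\neq1$, and suppose that $K=0$. Then the elements of $\widetilde H$ have the form $(E+s\,c(g))g$, where $c\colon H\to\fsl(2,\C)$ is a regular cocycle. The group $H$ is reductive, because $H^\circ$ is trivial or $\mathrm{SL}(2,\C)$. Hence $c(g)=Z-gZg^{-1}$ for a fixed matrix $Z$, and so $\tr(c(g)g)=0$. This means that the traces of elements of $\widetilde H$ do not depend on $s$. However,
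\[
\tr\bigl(DS(\theta+s)\bigr)\equiv(1-\zeta)(\cos\theta-s\sin\theta)\pmod{s^2},
\]
and $\sin\theta\neq0$. Therefore $K\neq0$. Now, for $S=S(\theta)=S^{-1}$,
\begin{align*}
SY_\pm S&=\cos\theta\sin\theta\;Y_0-\cos^2\theta\;Y_\pm+\sin^2\theta\;Y_\mp,\\
SY_0S&=\cos2\theta\;Y_0+\sin2\theta\,(Y_++Y_-).
\end{align*}
Thus $H$ acts irreducibly on $\fsl(2,\C)$ if $\chi\neq0,1$, and irreducibly on the span of $Y_+$, $Y_-$ if $\chi=0$. Together with Step~1, this shows that $\fg_\chi$ and $\fa$ agree modulo $s^2$.

\emph{Step 3.} Put $\fm=\fa\cap s\,\fsl(2,\cO)$. The relations $[Y_+,Y_-]=Y_0$ and $[Y_0,Y_\pm]=\pm2Y_\pm$ give $[\fm,\fm]=\fa\cap s^2\fsl(2,\cO)$. By Step~2, $\fg_\chi+[\fm,\fm]=\fa$. Hence $\fg_\chi\cap\fm$ maps onto $\fm/[\fm,\fm]$. A subalgebra of a nilpotent Lie algebra with this property is the whole algebra. So $\fm\subset\fg_\chi$, and $\fg_\chi=\fa$.
\end{proof}

Within one class, a single algebra $\fg_\chi$ acts on all the blocks at once. We now show that different classes are independent.

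\begin{proposition}\label{prop:group}
The Lie algebra of the Galois group $G$ of \eqref{eq:var} is the image of $\fg:=\bigoplus_\chi\fg_\chi$ in $\operatorname{End}W$. Here $\fg_\chi$ acts on $W_\chi$ through the isomorphisms of Lemma~\ref{lem:normal}, and acts by zero on the other summands.
\end{proposition}
\begin{proof}
The factors $\epsilon$ in Lemma~\ref{lem:normal} disappear on a subgroup of index two in $\Pi$, so they do not affect the Lie algebra. It suffices to show that the Lie algebra $\fh$ of the closure of the image of $\Pi$ in $\prod G_\chi$ equals $\fg$. The algebra $\fh$ is stable under conjugation by $\Pi$, and it projects onto each $\fg_\chi$. We check the remaining assumption of Lemma~\ref{lem:goursat}.

A minimal quotient of a nilpotent algebra is Abelian, since its derived algebra is a proper stable ideal. So for a class in the table, it is an irreducible quotient of the $\Pi$-module $\fg_\chi/[\fg_\chi,\fg_\chi]$. For $\chi=1$ the action on this module is diagonal, and minimal quotients have dimension one. For $\chi=0$ the module is irreducible of dimension two. In items 3--5 it is the irreducible module $\fsl(2,\C)$.

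Outside the table, $\fg_\chi$ is perfect, so a minimal quotient is not nilpotent. The nilpotent ideal $s\,\fsl(2,\cO)$ must then map to zero, and the quotient is $\fsl(2,\C)$.

In all three dimensional cases, $\gamma_0\gamma_1$ acts by conjugation with $g=DS(\theta_\chi)$. The trace of this action is
\[
\frac{(\tr g)^2}{\det g}-1=4\chi\sin^2\frac\pi k-1,
\]
and it determines $\chi$. Thus different classes have no common minimal quotient, and $\fh=\fg$.
\end{proof}

\section{Necessary conditions for the existence of first integrals}\label{sec:nec}

\subsection{Orbits of certain Lie algebras}

\begin{lemma}\label{lem:orb1}
Let $V=\bigoplus_jL_{m_j}$ with $m_1\geq m_2\geq\cdots$. Then
\[
o(\fsl(2,\cO),V)=2m_1+m_2,\qquad
o(s\,\fsl(2,\cO),V)=2(m_1-1)+\max(m_2-1,0).
\]
\end{lemma}
\begin{proof}
Both algebras are normalized by $\mathrm{GL}(2,\cO)$. For generic $v=(v_1,v_2,\dots)$, the components $v_1$ and $v_2$ are linearly independent modulo $s$. So we may assume that $v_1=(1,0)$ and, if there is a second summand, $v_2=(0,1)$. Then $Y$ annihilates $v_1$ and $v_2$ iff
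\[
y_0\equiv y_-\equiv0\pmod{s^{m_1}},\qquad y_+\equiv0\pmod{s^{m_2}} .
\]
Such $Y$ is divisible by $s^{m_2}$, so it annihilates the other components too. Counting these conditions in each of the two algebras gives $\dim\{Yv\}$ as stated.
\end{proof}

\begin{lemma}\label{lem:orb2}
Let $V=\bigoplus_jL^{\pm}_{\ell_j}$ with $\ell_1\geq\ell_2\geq\cdots$. Put $e_j=1$ if the first and the $j$-th summand have the same superscript, and $e_j=0$ otherwise. Then
\[
o(\fn,V)=\ell_1-1+\max_{j\geq2}\lfloor(\ell_j-e_j)/2\rfloor .
\]
\end{lemma}
\begin{proof}
Interchanging the two coordinates preserves $\fn$ and reverses all superscripts. So we may assume that the first summand is $L^+_{\ell_1}$. Generically $v_1=(f_1,f_2)$, where $f_1$ is an even unit and $f_2$ is odd. The matrix $\left[\begin{smallmatrix}f_1&0\\f_2&1\end{smallmatrix}\right]$ normalizes $\fn$ and preserves every summand. Hence we may take $v_1=(1,0)$.

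Now $Yv_1=0$ iff $y_0\equiv y_-\equiv0$ modulo $s^{\ell_1}$. This is one condition for each of the powers $s,s^2,\dots,s^{\ell_1-1}$. Under these conditions, a component $v_j=(g_1,g_2)$ with $j\geq2$ is sent to $(y_+g_2,0)$. For generic $v_j$, the entry $g_2$ is $s^{e_j}$ times a unit. Thus $Yv_j=0$ iff $y_+\equiv0$ modulo $s^{\ell_j-e_j}$. As $y_+$ is odd, this amounts to $\lfloor(\ell_j-e_j)/2\rfloor$ conditions. The conditions for different $j$ are nested, which gives the maximum in the formula.
\end{proof}

\begin{corollary}\label{cor:orbit}
We have $o(\fg,N)=\delta(A,\vd)$.
\end{corollary}
\begin{proof}
Since $\fg$ is a direct sum, $o(\fg,N)=\sum_\chi o(\fg_\chi,N_\chi)$. The spaces $N_\chi$ and the algebras $\fg_\chi$ are given by Lemmas~\ref{lem:normal} and~\ref{lem:lie}. For $\chi\neq0,1$ we apply Lemma~\ref{lem:orb1}, and for $\chi=1$ we apply Lemma~\ref{lem:orb2}. For $\chi=0$ we split each $L_{m_j}$ into $L^+_{m_j}\oplus L^-_{m_j}$. Both superscripts then occur with the largest length $m_1$, and Lemma~\ref{lem:orb2} gives $m_1-1+\lfloor m_1/2\rfloor$.
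\end{proof}

\subsection{Proofs of Theorem~\ref{thm:bound} and of the first part of Theorem~\ref{thm:jacobi}}

By Proposition~\ref{prop:group}, Corollary~\ref{cor:orbit} and Lemma~\ref{lem:inv}, the field $\C(N)^G$ has transcendence degree $2n-1-\delta(A,\vd)$. Together with Lemma~\ref{lem:ziglin}, this proves Theorem~\ref{thm:bound}.

When all Jordan blocks have size one, Definition~\ref{def:defect} reduces to the following formula.

\begin{corollary}\label{cor:diag}
Let $A$ be diagonalizable. Among the classes outside the table, let $\nu_1$ contain exactly one eigenvalue and let $\nu_2$ contain at least two, counted with multiplicity. Let $\nu_0\in\{0,1,2\}$ be the number of different signs among the non-trivial eigenvalues from item~1. Then
\[
\delta(A,\vd)=\nu_0+2\nu_1+3\nu_2 .
\]
\end{corollary}

Assume now that the system is integrable in the Jacobi sense. Then $\delta(A,\vd)\leq1$ by Theorem~\ref{thm:bound}. A class outside the table has $\delta_\chi\geq2$, so condition~2 holds. In particular, the $m_j$ are the block sizes of $A$ itself. In items 2--5, $m_1\geq2$ gives $\delta_\chi\geq2$. In item~1, a block of size at least two has length at least three, so again $\delta_1\geq2$. Hence $A$ is diagonalizable. Corollary~\ref{cor:diag} now gives $\nu_0\leq1$, which is condition~3.

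Under these conditions $\fg_\chi$ acts by zero on $W_\chi$ for $\chi\neq1$. The space $W_1$ is a sum of copies of $L_2^\pm$, and $L_2^-$ is always present because of the eigenvalue $k-1$. The algebra $\fn$ acts on $W_1$ through the commuting nilpotent operators $sY_+$ and $sY_-$. The first is non-zero only on $L_2^-$, and the second only on $L_2^+$. This gives the stated form of $G^\circ$. The converse part of Theorem~\ref{thm:jacobi} is proved in Section~\ref{sec:model}.

The case $\delta=0$ extends the criterion of \cite{MPY08}, for $k\geq3$, to arbitrary forces and Jordan forms.

\begin{corollary}\label{cor:super}
If \eqref{eq:newton} is maximally superintegrable, then $A$ is diagonalizable and all its non-trivial eigenvalues belong to items 2--5.
\end{corollary}

\begin{remark}\label{rem:counter}
Let $\vF=(q_1^2+\dots+q_n^2)\vq$, so that $k=4$. The angular momenta and the energy give $2n-2$ independent first integrals. At each Darboux point the spectrum of $A$ is $(1,\dots,1,3)$, so all $n$ eigenvalues belong to item~1. For $n\geq3$ this contradicts the last assertion of Theorem~1.3 in \cite{P}. Condition~3 of Theorem~\ref{thm:jacobi} is its correct replacement.
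\end{remark}

\begin{remark}
Let $n=3$ and $A=B\oplus(k-1)$, where $B$ is either $\diag(0,1)$ or a Jordan block of size two with eigenvalue $(k-1)/(2k)$. In both cases $G^\circ$ is Abelian, so the first order criteria of \cite{AZ,C,DM,HSY} give no obstruction. But $\delta=2$ in both cases. Hence no force with such a Darboux point is integrable in the Jacobi sense.
\end{remark}

\section{Global analysis}\label{sec:global}

In this section we prove Theorem~\ref{thm:global}. Since $\vF$ vanishes only at the origin, it defines a holomorphic map of $\C\mathbb{P}^{n-1}$ to itself. Its fixed points are the directions of the Darboux points. The differential at $[\vd]$ is the map induced by $\vF'(\vd)$ on $\C^n/\C\vd$, so its eigenvalues are the non-trivial eigenvalues $\lambda_1(\vd),\dots,\lambda_{n-1}(\vd)$.

Suppose that the system is maximally superintegrable. By Corollary~\ref{cor:super}, all $\lambda_i(\vd)$ belong to items 2--5. In particular none of them equals $1$. So all fixed points are non-degenerate, and there are finitely many of them. The holomorphic Lefschetz formula \cite[Chapter~3, Section~4]{GH} gives
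\begin{equation}\label{eq:lefschetz}
\sum_{[\vd]}\ \prod_{i=1}^{n-1}\frac1{1-\lambda_i(\vd)}=1 .
\end{equation}
This is one of the relations used in \cite{G,P}. We read it modulo a prime, as one does to find non-repelling fixed points in non-archimedean dynamics, cf.\ \cite{B}.

By \eqref{eq:tau},
\[
\frac1{1-\lambda}=\frac{8k}{(k+2)^2-(2k\tau)^2}.
\]
For item~2, for item~4, and for the two series of item~5, this equals respectively
\begin{gather*}
\frac{2k}{(1-kp)(1+k+kp)},\qquad \frac{72}{81-16(1+3p)^2},\\
\frac{360}{441-100(1+3p)^2},\qquad \frac{40}{49-4(2+5p)^2}.
\end{gather*}
Fix a prime dividing $k$. In each of these fractions which occurs for the given $k$, the prime divides the numerator and does not divide the denominator. Item~3 does not occur, as $k\geq4$. Since $n\geq2$, every term on the left of \eqref{eq:lefschetz} has positive valuation at this prime. So the sum cannot be $1$, and the theorem is proved.

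\begin{remark}
The assumption on the zeros of $\vF$ is needed. By Theorem~\ref{thm:sharp}, system \eqref{eq:model} is maximally superintegrable when $B$ is diagonal with entries from item~2. For $k=3$ the argument fails because of the series $\tau=p+\frac13$, and we leave this case open.
\end{remark}

\section{A family of Newton equations attaining the bound}\label{sec:model}

Let $X$ be the vector field of system \eqref{eq:model}. It has the first integral $h=\frac k2p_n^2+q_n^k$. The level $h=1$ is $\cC\times\C^{2n-2}$, and on this level the system is the linear equation
\begin{equation}\label{eq:lin}
\ddot\vy=-\varphi^{k-2}B\vy .
\end{equation}
We give every $q_i$ the weight $2$ and every $p_i$ the weight $k$. Then $h$ has weight $2k$, and $X$ raises weights by $k-2$.

\begin{lemma}\label{lem:lift}
Assume that the ring $\C[\vq,\vp]/(h-1)$ contains $m$ algebraically independent elements annihilated by $X$. Then $X$ has $m$ polynomial first integrals which are independent together with $h$. If the given elements are linear forms in $(\vy,\dot\vy)$, the integrals can be chosen so too.
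\end{lemma}
\begin{proof}
The ring is graded by weight modulo $2k$, and $X$ is homogeneous for this grading. So the homogeneous components of the given elements are annihilated by $X$. Among these components we choose $m$ algebraically independent ones, $J_1,\dots,J_m$.

Represent $J_i$ by a polynomial whose monomials have congruent weights. Multiplying these monomials by suitable powers of $h$, we get a weight-homogeneous polynomial $I_i$ equal to $J_i$ on $h=1$. Then $X(I_i)$ is weight-homogeneous and vanishes on $h=1$. By scaling, it vanishes wherever $h\neq0$, hence identically.

Suppose that there is a polynomial relation between $h,I_1,\dots,I_m$. Dividing it by the largest possible power of $h-1$ and setting $h=1$, we get a non-trivial relation between the $J_i$. This is a contradiction. The construction does not change the degree in $(\vy,\dot\vy)$, which gives the last statement.
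\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The statement about $\vd$ and $A$ follows by differentiation. Let $V\simeq\C^{2n-2}$ be the solution space of \eqref{eq:lin}, and let $H$ be the Zariski closure of its monodromy group on $\cC$. We have $N=V\oplus L_1^-$, and $\fg$ acts by zero on $L_1^-$. By Proposition~\ref{prop:group} and Corollary~\ref{cor:orbit}, the Lie algebra $\fh$ of $H$ is the image of $\fg$, and $o(\fh,V)=\delta(A,\vd)$.

Each algebra in Lemma~\ref{lem:lie} is spanned by nilpotent matrices. So Lemma~\ref{lem:inv} gives $m=2n-2-\delta(A,\vd)$ algebraically independent polynomial invariants $P_1,\dots,P_m$ of $H$. Let $\Phi$ be a fundamental matrix of \eqref{eq:lin} written as a first order system, and put
\[
J_i=P_i\Bigl(\Phi^{-1}\begin{bmatrix}\vy\\ \dot\vy\end{bmatrix}\Bigr).
\]
These functions are constant along solutions. They are algebraically independent, because over a fixed point of $\cC$ they differ from the $P_i$ by a linear change of variables.

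Each $J_i$ is a polynomial in $(\vy,\dot\vy)$. Its coefficients are holomorphic on $\cC$, and they are single-valued because $P_i$ is invariant under the monodromy. They have moderate growth at infinity, since \eqref{eq:hyp} has a regular singularity there. Hence they are regular functions on the smooth affine curve $\cC$. Thus $J_i\in\C[\vq,\vp]/(h-1)$, and Lemma~\ref{lem:lift} yields $m+1$ independent polynomial first integrals.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:jacobi}. If $(A,\vd)$ satisfies conditions 1--3, then in suitable linear coordinates $\vd=(0,\dots,0,1)$ and $A=B\oplus(k-1)$. By Corollary~\ref{cor:diag}, $\delta(A,\vd)\leq1$. So system \eqref{eq:model} has the required $2n-2$ integrals.

\section{Two degrees of freedom}\label{sec:two}

Here we prove Theorem~\ref{thm:family}. By Corollary~\ref{cor:diag}, the defect of system \eqref{eq:family} at $\vd=(0,1)$ is $1$ in item~1, $0$ in items 2--5, and $2$ outside the table. So the number of integrals follows from Theorems~\ref{thm:bound} and~\ref{thm:sharp}. From now on $\lambda$ is in the table. Then $\tau$ is real and non-zero, and we choose $\tau>0$.

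\subsection{Lower bound for the degree}

Take a polynomial first integral independent of $h$. Split it into components homogeneous both in the weight and in the degree with respect to $(q_1,p_1)$. All components are first integrals. Those of degree zero in $(q_1,p_1)$ are functionally dependent on $h$, so some component has degree $j\geq1$. Divide it by the largest possible power of $h$, and call the result $I$. These operations do not increase the degree in the momenta. Let $w$ be the weight of $I$, and let $\kappa$ be its degree in the momenta.

The part of $I$ of degree $\kappa$ in the momenta is annihilated by $p_1\partial_{q_1}+p_2\partial_{q_2}$. It is a polynomial integral of the free motion, hence a polynomial in $p_1$, $p_2$ and $q_1p_2-q_2p_1$. By homogeneity it is a multiple of
\[
p_1^{\,j-l}\,p_2^{\,\kappa-j}\,(q_1p_2-q_2p_1)^l,\qquad 0\leq l\leq j\leq\kappa .
\]
Thus $w=k\kappa+2l$, and therefore
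\begin{equation}\label{eq:weights}
kj\leq k\kappa\leq w\leq k\kappa+2j .
\end{equation}

A second restriction on $w$ comes from the level $h=0$. It is an instance of Yoshida's relation between weights of integrals and Kovalevskaya exponents \cite{Y83}. The polynomial $h$ is square-free and does not divide $I$. So $I$ does not vanish identically on some local branch $p_2=\sqrt{-2/k}\;q_2^{k/2}$ of this level. With $q_2$ as the independent variable, the first equation of \eqref{eq:family} becomes an Euler equation on this branch. Its general solution is
\[
q_1=c_1q_2^{\mu_1}+c_2q_2^{\mu_2},\qquad \mu_{1,2}=-\frac{k-2}4\mp\frac{k\tau}2 .
\]
Substituting it into $I$ and using homogeneity, we get
\[
I=\sum_{i=0}^ja_i\,c_1^{\,j-i}c_2^{\,i}\;q_2^{\,w/2+(j-i)(\mu_1-1)+i(\mu_2-1)},
\]
where the constants $a_i$ are not all zero. Since $I$ is a first integral, the exponent of $q_2$ vanishes whenever $a_i\neq0$. Hence, for some $0\leq i\leq j$,
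\begin{equation}\label{eq:kov}
w=j\,\frac{k+2}2+(j-2i)\,k\tau .
\end{equation}
By \eqref{eq:weights}, $w\geq kj>j(k+2)/2$, so $j-2i\geq1$. Using \eqref{eq:weights} once more, we obtain
\[
k\kappa\geq w-2j\geq j\,\frac{k-2}2+k\tau\geq\frac{k-2}2+k\tau .
\]
This is the required bound. It tends to infinity along every series of the table.

\subsection{The least degree in the first item}

Let $\lambda=p+\frac k2p(p-1)$. The lower bound equals $p$ for $p\geq1$, and $1-p-2/k$ for $p\leq0$. As $\kappa$ is an integer, $\kappa\geq\max(p,1-p)$.

By Lemma~\ref{lem:mon}, one of the numbers $\beta_\pm(\lambda)$ vanishes. So the scalar equation \eqref{eq:hyp} has a solution $\psi\neq0$ which is an eigenvector of both monodromy matrices, with eigenvalues $(1,\pm1)$ or $(\zeta,\pm1)$. It has the same monodromy as one of the functions $1$, $\dot\varphi$, $\varphi$, $\varphi\dot\varphi$. Thus $\psi$ is single-valued on $\cC$, and hence regular there.

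The Wronskian $\psi p_1-\dot\psi q_1$ is a first integral on the level $h=1$. By Lemma~\ref{lem:lift}, it gives a polynomial first integral with $j=1$, which we may take weight-homogeneous and not divisible by $h$. For this integral, \eqref{eq:weights} and \eqref{eq:kov} give
\[
\kappa\leq\frac wk=\tau+\frac12+\frac1k .
\]
The right-hand side is $p+2/k$ for $p\geq1$, and $1-p$ for $p\leq0$. So $\kappa\leq\max(p,1-p)$, and the proof of Theorem~\ref{thm:family} is complete.

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix A}

We prove Lemma~\ref{lem:mon}. Replace first $A$ in \eqref{eq:hyp} by a scalar $\lambda$. We obtain the Gauss equation with parameters
\[
2a=\frac12-\frac1k+\tau,\qquad 2b=\frac12-\frac1k-\tau,\qquad c=1-\frac1k=a+b+\frac12 .
\]
Its standard bases of solutions at $z=0$ and $z=1$ are
\begin{align*}
u_1&={}_2F_1(a,b;c;z),& u_2&=z^{1/k}\,{}_2F_1(a+\tfrac1k,b+\tfrac1k;1+\tfrac1k;z),\\
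v_1&={}_2F_1(a,b;\tfrac12;1-z),& v_2&=(1-z)^{1/2}\,{}_2F_1(a+\tfrac12,b+\tfrac12;\tfrac32;1-z).
\end{align*}
The connection formulae \cite[Section~15.10]{DLMF} give $u_j=C_{1j}v_1+C_{2j}v_2$, where
\[
C=\begin{bmatrix}
\dfrac{\Gamma(c)\Gamma(\frac12)}{\Gamma(a+\frac12)\Gamma(b+\frac12)}&
\dfrac{\Gamma(2-c)\Gamma(\frac12)}{\Gamma(1-a)\Gamma(1-b)}\\[1.2em]
\dfrac{\Gamma(c)\Gamma(-\frac12)}{\Gamma(a)\Gamma(b)}&
\dfrac{\Gamma(2-c)\Gamma(-\frac12)}{\Gamma(\frac12-a)\Gamma(\frac12-b)}
\end{bmatrix}.
\]
The functions $u_j$, $v_j$ and $C_{ij}$ are entire and even in $\tau$, so they are entire in $\lambda$. Put $\rho=\pi^{-2}\Gamma(c)\Gamma(2-c)\Gamma(\frac12)\Gamma(-\frac12)$. The reflection formula gives
\[
C_{11}C_{22}=\rho\cos\pi a\cos\pi b,\qquad C_{12}C_{21}=\rho\sin\pi a\sin\pi b .
\]
Hence $\det C=\rho\sin(\pi/k)\neq0$ and $C_{11}C_{22}+C_{12}C_{21}=\rho\cos\pi\tau$. In the basis $u_1$, $u_2$, the monodromy around $0$ is $\diag(1,\zeta)$, and the monodromy around $1$ is
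\[
C^{-1}\diag(1,-1)\,C=\begin{bmatrix}\alpha&\beta_+\\ \beta_-&-\alpha\end{bmatrix},\qquad
\beta_+=\frac{2C_{12}C_{22}}{\det C},\quad \beta_-=-\frac{2C_{11}C_{21}}{\det C}.
\]
This matrix is an involution, so $\alpha^2+\beta_+\beta_-=1$.

The sum $a+b$ does not depend on $\lambda$. By the duplication formula, $\beta_+$ and $\beta_-$ are therefore non-zero constant multiples of
\[
\frac1{\Gamma(1-2a)\Gamma(1-2b)}\qquad\text{and}\qquad\frac1{\Gamma(2a)\Gamma(2b)},
\]
respectively. One of the numbers $2a$, $2b$ equals an integer $p$ iff $\lambda=p+\frac k2p(p-1)$. The other one is then not an integer, because $2a+2b=1-2/k$. Moreover, $\tau\neq0$ at such a point, so $\tau$ is a local coordinate there. Thus $\beta_+$ has simple zeros exactly for $p\geq1$, and $\beta_-$ has simple zeros exactly for $p\leq0$.

All the identities used are identities between entire functions of $\lambda$, so we may substitute $\lambda=A$ in them. The Wronskian of $u_1$, $u_2$ is non-zero and independent of $\lambda$. Hence every solution of \eqref{eq:hyp} has a unique representation
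\[
\vx=u_1(z;A)\,\xi_1+u_2(z;A)\,\xi_2,\qquad \xi_1,\xi_2\in\C^n,
\]
and the monodromy acts on $(\xi_1,\xi_2)$ by $M_0$ and $M_1$. Finally, $\dot\varphi\vd$ is a multiple of $\sqrt{1-z}\,\vd$. This solution is holomorphic at $z=0$ with value $\vd$, so its coordinates are $(\vd,\vzero)$.

\begin{thebibliography}{99}
\bibitem{AZ} M.~Ayoul and N.~T.~Zung, Galoisian obstructions to non-Hamiltonian integrability, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010), 1323--1326.

\bibitem{B} R.~L.~Benedetto, Reduction, dynamics, and Julia sets of rational functions, \emph{J. Number Theory} 86 (2001), 175--195.

\bibitem{C} G.~Casale, Morales-Ramis theorems via Malgrange pseudogroup, \emph{Ann. Inst. Fourier} 59 (2009), 2593--2610.

\bibitem{DM} G.~Duval and A.~J.~Maciejewski, Jordan obstruction to the integrability of Hamiltonian systems with homogeneous potentials, \emph{Ann. Inst. Fourier} 59 (2009), 2839--2890.

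\bibitem{GH} P.~Griffiths and J.~Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem{G} A.~Guillot, Un th\'eor\`eme de point fixe pour les endomorphismes de l'espace projectif avec des applications aux feuilletages alg\'ebriques, \emph{Bull. Braz. Math. Soc.} 35 (2004), 345--362.

\bibitem{HSY} K.~Huang, S.~Shi and S.~Yang, Differential Galoisian approach to Jacobi integrability of general analytic dynamical systems and its application, arXiv:2208.05828.

\bibitem{K} T.~Kimura, On Riemann's equations which are solvable by quadratures, \emph{Funkcial. Ekvac.} 12 (1969), 269--281.

\bibitem{MPY08} A.~J.~Maciejewski, M.~Przybylska and H.~Yoshida, Necessary conditions for super-integrability of Hamiltonian systems, \emph{Phys. Lett. A} 372 (2008), 5581--5587; see also arXiv:nlin/0701057.

\bibitem{MPY12} A.~J.~Maciejewski, M.~Przybylska and H.~Yoshida, Necessary conditions for the existence of additional first integrals for Hamiltonian systems with homogeneous potential, \emph{Nonlinearity} 25 (2012), 255--277.

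\bibitem{MR} J.~J.~Morales-Ruiz and J.-P.~Ramis, A note on the non-integrability of some Hamiltonian systems with a homogeneous potential, \emph{Methods Appl. Anal.} 8 (2001), 113--120.

\bibitem{DLMF} F.~W.~J.~Olver et al.\ (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem{PV} V.~L.~Popov and E.~B.~Vinberg, Invariant theory, in \emph{Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55, Springer, Berlin, 1994.

\bibitem{P} M.~Przybylska, Differential Galois obstructions for integrability of homogeneous Newton equations, \emph{J. Math. Phys.} 49 (2008), 022701. Statements and numbering are quoted from arXiv:nlin/0701058.

\bibitem{Y83} H.~Yoshida, Necessary condition for the existence of algebraic first integrals. I, II, \emph{Celestial Mech.} 31 (1983), 363--379, 381--399.

\bibitem{Y87} H.~Yoshida, A criterion for the non-existence of an additional integral in Hamiltonian systems with a homogeneous potential, \emph{Physica D} 29 (1987), 128--142.

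\bibitem{Z} S.~L.~Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, \emph{Funct. Anal. Appl.} 16 (1982), 181--189.
\end{thebibliography}
\end{document}
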